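# The derived equivalence classification of the Nakayama algebras $K\mathbb A_n/\mathrm{rad}^{\ell}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the algebras $N(n,\ell)=K\mathbb A_n/\mathrm{rad}^\ell$ up to derived equivalence, for all $n$ and $\ell$ and over any field. The classes are generated by three explicit arithmetic moves. The Coxeter polynomial is a complete invariant, as conjectured by Lenzing, Meltzer and Ruan. The equivalences come from a construction that attaches a derived category to every positive braid. The converse comes from a formula for all the Coxeter polynomials.

## 1. Introduction

Let $K$ be a field, $\mathbb A_n$ the linearly oriented quiver with $n$ vertices, and $N(n,\ell)=K\mathbb A_n/\mathrm{rad}^\ell$. When are two of these algebras derived equivalent? The number $n$ is a derived invariant, and $N(n,\ell)=K\mathbb A_n$ for $\ell\ge n$. So we fix $n$ and assume $2\le \ell\le n$. We write $\sim$ for derived equivalence.

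### Previous results

- Happel and Seidel [HS] classified the piecewise hereditary $N(n,\ell)$.
- The Happel–Seidel symmetry says that $N(n,\ell)\sim N(n,\ell')$ if $n=(\ell-1)(\ell'-1)$; see [HS, KLM, La].
- Lenzing, Meltzer and Ruan [LMR] extended this to $n=(\ell-1)(\ell'-1)\pm1$. They conjectured that the Coxeter polynomial determines the derived equivalence class of $N(n,\ell)$ [LMR, Conjecture 5.8], and verified this for their algebras of Fuchsian type.
- Dong, Lin and Ruan [DLR] proved $N(2\ell-1,\ell)\sim N(2\ell-1,\ell+1)$.
- Ueda [U] found the family (M3) below.
- Formulas for the Coxeter polynomial were known when $\ell-1$ divides $n$ [HM, La] and when $2\ell\ge n+2$ [DLR].

### The classification

Let $\approx$ be the equivalence relation on $\{2,\dots,n\}$ generated by the following moves between $\ell<\ell'$.

**(M1)** $\;|n-(\ell-1)(\ell'-1)|\le\max\{1,\ \gcd(\ell,\ell')-1\}$.

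**(M2)** $\;\ell'=\ell+2$, and $n\in\{(c-1)\ell,\ (c-1)\ell-1\}$ for some divisor $c$ of $\ell+1$.

**(M3)** $\;\ell'=\ell+1$, $\ \ell=(c+1)x+cy$ and $n=(c-1)\ell+(c+1)x$, for integers $c\ge2$, $x\ge1$, $y\ge0$. If $c=2$, then $y\in\frac12\mathbb Z_{\ge0}$ is allowed.

The case $c=2$ of (M3) reads:

**(M3′)** $\;\ell'=\ell+1$, $\ 3\mid n-\ell$ and $n\le2\ell$.

**Main Theorem.** *For any field $K$ and $2\le\ell,\ell'\le n$, the following are equivalent.*

1. *$N(n,\ell)$ and $N(n,\ell')$ are derived equivalent.*
2. *They have the same Coxeter polynomial.*
3. *$\ell\approx\ell'$.*

For example, for $n=20$ the classes with more than one element are
$$\{2,20\},\ \{3,11,12\},\ \{4,8\},\ \{5,6\},\ \{7,9\},\ \{14,15\},\ \{17,18\}.$$

The completeness of the list is new, as are the gcd range in (M1) and the family (M2). For instance, $N(19,4)\sim N(19,8)$ and $N(20,7)\sim N(20,9)$ do not follow from the earlier families. The implication (2)⇒(1) fails for arbitrary quotients of $K\mathbb A_n$ [FOS, Remark 3.19].

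The implication (1)⇒(2) is standard. We prove (3)⇒(1) in §§2–3, using a braid calculus that applies to all linear Nakayama algebras. We prove (2)⇒(3) in §§4–5. In §6 we deduce that a link in $S^3$ is also a complete invariant.

The idea of working inside a tensor product of two algebras of type $A$ comes from [La, U]. Theorem 2.2 parallels the mutation invariance of quivers of plabic fences [FPST]; compare the graded mutations of [AO].

## 2. The derived category of a positive braid

Let $w$ be a word of length $M$ in letters $\sigma_1,\sigma_2,\dots$. Place its positions $1,\dots,M$ on a circle. *Row $i$* is the set of positions carrying $\sigma_i$.

A *marking* is a choice of base point $o_i$ in each nonempty row, subject to one condition. Whenever rows $i$ and $i+1$ are nonempty, one of the two open arcs between $o_i$ and $o_{i+1}$ must miss one of these two rows. The first occurrences of the letters form a marking.

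The positions other than base points are called *vertices*. For vertices $x,y$, write $x\to y$ in either of two cases:

- both lie in row $i$, and $x$ comes no later than $y$ when going round the circle from $o_i$;
- $x$ lies in row $i$, $y$ lies in row $i+1$, and the chords $o_ix$ and $o_{i+1}y$ cross.

Let $\Lambda(w,o)$ have basis $[x,y]$ for $x\to y$. Its product is $[y,z][x,y]=[x,z]$ if $x\to z$, and all other products of basis elements are zero. Write $\Lambda(w)$ when the marking is by first occurrences.

Let $H=K\mathbb A_{M-1}$. Its indecomposable modules are $E_{xy}$ for $1\le x<y\le M$, with composition factors $x,\dots,y-1$ from socle to top. We picture $E_{xy}$ as a chord and use the following standard facts [H].

- **(H1)** $\operatorname{Hom}^*(E_{xy},E_{uv})$ is $K$ in degree $0$ if $x\le u<y\le v$. It is $K$ in degree $1$ if $u<x\le v<y$. Otherwise it is zero.
- **(H2)** There are exact sequences $0\to E_{xy}\to E_{xz}\to E_{yz}\to0$.
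- **(H3)** In $\operatorname{per}H$ we have $\tau^{-1}E_{xy}=E_{x+1,y+1}$ for $y<M$, and $\tau^{-1}E_{xM}=E_{1,x+1}[1]$. Thus $\tau^{-1}$ rotates chords, up to shift.
- **(H4)** The indecomposables of $\operatorname{per}H$ form the mesh category of $\mathbb Z\mathbb A_{M-1}$. Choose signs so that its squares commute. Then parallel paths are equal, so each nonzero Hom space has a distinguished generator. A composite of distinguished generators is distinguished whenever its Hom space is nonzero.

Let $R$ be a radical square zero algebra of linear type $A$ with a projective $Q_i$ for each row index. Thus $\operatorname{Hom}(Q_i,Q_j)$ is $K$ for $j\in\{i,i+1\}$ and zero otherwise. Define
$$\mathcal C(w)=\operatorname{thick}\{E_{xy}\otimes Q_i : x<y\text{ both in row }i\}\subset\operatorname{per}(H\otimes R).$$

**Lemma 2.1.** *For every marking, $\Lambda(w,o)$ is an associative algebra and $\mathcal C(w)\simeq\operatorname{per}\Lambda(w,o)$.*

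*Proof.* The *fan* at a position $o$ consists of the objects $U_{oy}=E_{oy}$ for $y>o$ and $U_{oy}=E_{yo}[1]$ for $y<o$. By (H3), powers of $\tau$ take fans to fans, up to a common shift. Rotating $o$ to $1$ and applying (H1) gives two facts.

First, $\operatorname{Hom}^*(U_{ox},U_{oy})$ is $K$ in degree $0$ if $x$ comes no later than $y$ starting from $o$. Otherwise it is zero.

Second, for distinct $o,x,o',y$, the space $\operatorname{Hom}^*(U_{ox},U_{o'y})$ is one-dimensional if the chords cross and zero otherwise. If they cross, then $x$ and $y$ lie on the same arc between $o$ and $o'$, and the degree depends only on that arc. Indeed, for $o=1$ the crossing configurations are $o'<x<y$, in degree $0$, and $y<x<o'$, in degree $-1$.

For a marking, at most one of the two arcs contributes for each pair of adjacent rows. So we can choose integers $n_i$ such that the objects
$$T_x=U_{o_ix}[n_i]\otimes Q_i\qquad(x\text{ a vertex in row }i)$$
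have morphisms between them only in degree $0$. They generate $\mathcal C(w)$ by (H2). By the Künneth formula and (H4), the endomorphism algebra of $\bigoplus T_x$ is $\Lambda(w,o)$. Finally, a perfect complex $T$ with $\operatorname{Hom}(T,T[j])=0$ for $j\neq0$ satisfies $\operatorname{thick}T\simeq\operatorname{per}\operatorname{End}T$ [Ke]. ∎

Let $B_r$ be the braid group on $r$ strands, $B_r^+$ its positive monoid, and $\Delta_r$ the half twist. We use Garside's theory [G]. The monoid $B_r^+$ is presented by the braid relations, is normalised by $\Delta_r$, and has greatest common left divisors $\wedge$.

**Theorem 2.2.** *The derived equivalence class of $\Lambda(w)$ is unchanged by:*

(a) *cyclic rotation of $w$;*

(b) *the braid relations;*

(c) *deleting the letter of largest index, if it occurs only once.*

*Moreover, two braids in $\Delta_rB_r^+$ that are conjugate in $B_r$ have derived equivalent algebras.*

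*Proof.* (a) The functor $\tau^{-1}$ is given by an invertible complex of bimodules. It therefore induces an autoequivalence of $\operatorname{per}(H\otimes R)$. By (H3), this takes $\mathcal C(w)$ to the category of the rotated word.

(b), (c) Neither (c) nor the relation $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$ changes $\Lambda(w)$. By (a), it remains to compare
$$w=\sigma_i\sigma_{i+1}\sigma_i\,u\qquad\text{and}\qquad w'=\sigma_{i+1}\sigma_i\sigma_{i+1}\,u .$$
Mark both words by first occurrences, except that we take $o_i=3$ in $w$. This is still a marking. In both words $o_{i+1}$ immediately precedes $o_i$, so the relation $\to$ is the same on the vertices in $u$.

There is one further vertex $v$: position $1$ in $w$, and position $3$ in $w'$. In both words, a vertex $x$ in $u$ satisfies $x\to v$ exactly when it lies in row $i$. It satisfies $v\to x$ exactly when it lies in row $i+1$. So the two marked words have isomorphic algebras, and Lemma 2.1 applies.

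For the last assertion we use the classical argument of [G, EM]. Let $\beta,\beta'\in\Delta B^+$ with $\beta x=x\beta'$. We may take $x$ positive. If $x\ne1$, put $y=x\wedge\Delta\neq1$. Then $\beta y=x\beta'\wedge\beta\Delta$ is left divisible by $x\Delta\wedge\Delta^2=y\Delta$, so $y^{-1}\beta y\in\Delta B^+$. This braid is a rotation of $\beta$, because $y$ is a left divisor of $\beta$. Now induct on the length of $x$. ∎

From now on, a positive braid in a relation $\sim$ stands for its algebra. Put
$$\delta_r=\sigma_{r-1}\cdots\sigma_1,\qquad\bar\delta_r=\sigma_1\cdots\sigma_{r-1}.$$

**Proposition 2.3.** *Let $m=\ell-1$ and $n=(s-1)m+b$, with $s\ge1$ and $0\le b\le m$. Then*
$$N(n,\ell)\cong\Lambda\big(\delta_{s+1}^{\,b+1}\,\delta_s^{\,m-b}\big).$$

*Proof.* Number the $\ell$ factors $0,\dots,m$. The base points lie in factor $0$. Label the vertex in row $i$ and factor $j$ by $(i-1)m+j$. Its chord crosses the chord of the vertex in row $i+1$ and factor $j'$ exactly when $j'\le j$. Hence $x\to y$ exactly when the labels satisfy $0\le y-x\le m$. ∎

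**Remark.** Every connected linear Nakayama algebra is of the form $\Lambda(w)$. Let $\kappa(x)$ be the endpoint of the longest nonzero path from $x$. Put $r_0=0$, $r_1=1$ and $r_{i+1}=\kappa(r_i)$, stopping at $r_s=n$. Take $(r_{i-1},r_i]$ as the vertices of row $i$. Build a word row by row, inserting the vertices $y$ of row $i+1$ in increasing order, each just before the first $x$ of row $i$ with $\kappa(x)\ge y$. After prefixing $\delta_{s+1}$, we have $x\to y$ exactly when $x\le y\le\kappa(x)$.

## 3. The moves are derived equivalences

We regard $B_r$ as a subgroup of $B_{r+1}$. The following identities are standard:

- $\Delta_r^2=\delta_r^r=\bar\delta_r^{\,r}$ is central in $B_r$;
- $\Delta_r\sigma_i\Delta_r^{-1}=\sigma_{r-i}$;
- $\Delta_r\delta_{r+1}=\bar\delta_{r+1}\Delta_r$;
- $\sigma_i\delta_r=\delta_r\sigma_{i+1}$ for $i\le r-2$.

For $1\le j\le r$ they give
$$\delta_{r+1}^{\,j}=\sigma_{r-j+1}\cdots\sigma_r\,\delta_r^{\,j},\qquad \sigma_{r-j+1}\cdots\sigma_{r-1}\,\delta_r^{\,j}=\delta_r^{\,j}\,\bar\delta_j. \tag{3.1}$$
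The first follows by induction from $\delta_{r+1}^j=\sigma_{r-j+1}\delta_{r+1}^{j-1}\delta_r$. The second follows from $\sigma_i\delta_r^{r-j}=\delta_r^{r-j}\sigma_{i+r-j}$ for $i<j$ and the centrality of $\delta_r^r$.

Combining (3.1) with Theorem 2.2(c) gives
$$\delta_{r+1}^{\,j}\gamma\sim\delta_r^{\,j}\bar\delta_j\gamma\qquad\text{if } 1\le j\le r,\ \gamma\in B_r,\text{ and }\delta_r^{\,j}\gamma\text{ is positive.}\tag{3.2}$$

For $e\ge0$, put $\gamma_e=\sigma_1\cdots\sigma_e$ and $\gamma_{-e}=\gamma_e^{-1}$.

**Lemma 3.1.** *If $n=(\ell-1)(c-1)+e$ with $|e|<\min(\ell,c)$, then $\delta_c^\ell\gamma_e$ is positive and $N(n,\ell)\sim\delta_c^\ell\gamma_e$.*

*Proof.* For $e\ge0$, Proposition 2.3, (3.2) and a rotation give
$$N(n,\ell)\sim\delta_{c+1}^{e+1}\delta_c^{\ell-1-e}\sim\delta_c^{e+1}\gamma_e\delta_c^{\ell-1-e}\sim\delta_c^\ell\gamma_e.$$
For $e=-u<0$, Proposition 2.3 gives the word $\delta_c^{\ell-u}\delta_{c-1}^u$. By (3.1),
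$$\delta_c^{u+1}\gamma_e=(\sigma_{c-u}\cdots\sigma_{c-1})^{-1}\delta_c^{u+1}=\delta_{c-1}^u\delta_c.$$
So $\delta_c^\ell\gamma_e$ is a rotation of that word. ∎

### The move (M1)

Write $n=(\ell-1)(\ell'-1)+e$, $u=|e|$ and $g=\gcd(\ell,\ell')$. Since $u<\ell<\ell'$, Lemma 3.1 gives
$$N(n,\ell')\sim\delta_\ell^{\ell'}\gamma_e,\qquad N(n,\ell)\sim\delta_{\ell'}^{\ell}\gamma_e.$$
Apply (3.2) to the second braid, with $j=\ell$ and $r=\ell'-1,\dots,\ell$ in turn. The positivity hypothesis holds at each stage: by (3.1), $\delta_r^\ell$ is a positive braid times $\Delta_\ell^2$, and $\Delta_\ell\gamma_e$ is positive. We obtain $N(n,\ell)\sim\bar\delta_\ell^{\,\ell'}\gamma_e$.

Both $\bar\delta_\ell^{\,\ell'}\gamma_e$ and $\delta_\ell^{\ell'}\gamma_e$ lie in $\Delta_\ell B_\ell^+$, so it suffices to show that they are conjugate. Conjugating the first by $\Delta_\ell$ and then by a power of $\delta_\ell$ gives $\delta_\ell^{\ell'}(\sigma_u\cdots\sigma_1)^{\pm1}$, where the sign is that of $e$. This settles the case $u\le1$.

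Otherwise $u<g$. Consider
$$\Omega=\prod_{i=0}^{\ell/g-1}\delta_\ell^{-ig}\,\Delta_{u+1}\,\delta_\ell^{ig}.$$
Its factors involve disjoint blocks of strands, so they commute. Conjugation by $\delta_\ell^g$ permutes them cyclically, so $\Omega$ commutes with $\delta_\ell^{\ell'}$. Finally, $\Omega$ conjugates $\sigma_u\cdots\sigma_1$ to $\sigma_1\cdots\sigma_u$, as required.

### The move (M2)

Write $\ell=ac-1$ and $n=(c-1)\ell-\eta$ with $\eta\in\{0,1\}$. Since $n\ge\ell+2$, we have $c\ge3$. The case $a=1$ is an instance of (M1), so assume $a\ge2$. We omit the subscript $c$ from $\delta,\bar\delta,\Delta$.

Put $u=c-1+\eta$. Lemma 3.1 and Proposition 2.3 give
$$N(n,\ell)\sim\Delta^{2a}\delta^{-1}\bar\delta_{c-\eta},\qquad N(n,\ell+2)\sim\delta^{ac+1-u}\,\delta_{c-1}^{\,u}.$$
Both braids lie in $\Delta B_c^+$. By (3.1), $\delta_{c-1}^u=\delta_{c-1}^\eta\bar\delta^{-1}\delta^{c-1}$. So the second braid is conjugate to $\Delta^{2a}\delta_{c-\eta}\bar\delta^{-1}$. Conjugation by $\Delta$ turns this into $\Delta^{2a}\delta^{-\eta}\bar\delta_{c-\eta}\delta^{\eta-1}$, which is conjugate to the first braid.

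### The move (M3)

This is Ueda's theorem; we give a short proof. If $y<1$, then (M1) shows that both $N(n,\ell)$ and $N(n,\ell+1)$ are derived equivalent to $N(n,c+1)$.

If $y\ge1$, Proposition 2.3 and (3.1) give
$$N(n,\ell)\sim\delta_{c+1}^{(c+1)x+c}\delta_c^{cy-c}=\Delta_{c+1}^{2x}\bar\delta_{c+1}\delta_c^{cy},\qquad N(n,\ell+1)\sim\Delta_{c+1}^{2x}\delta_{c+1}\delta_c^{cy}.$$
These braids are conjugate by $\Delta_c$, which commutes with $\delta_c^{cy}$. Theorem 2.2 applies because $x\ge1$.

This proves (3)⇒(1).

## 4. The Coxeter polynomial

From now on, write
$$m=\ell-1,\qquad n=(s-1)m+b,\qquad1\le b\le m.$$
Since $n\ge\ell$, we have $s\ge2$. For $y\notin\ell\mathbb Z$, define the *step into $y$* by
$$\operatorname{st}(y)=\begin{cases}s+1&\text{if } y\bmod\ell\in[1,b],\\ s&\text{if }y\bmod\ell\in[b+1,m].\end{cases}\tag{4.1}$$
The map $y\mapsto y-\operatorname{st}(y)$ is an increasing bijection from $\mathbb Z\setminus\ell\mathbb Z$ to $\mathbb Z\setminus(b-s+\ell\mathbb Z)$. It commutes with translation by $\ell$. Let $f$ be its inverse.

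We also need a forward description of $f$. Choose $c\in\{s,s+1\}$ and put $e=n-(\ell-1)(c-1)$, so that $|e|<\ell$. Let $I$ be the set of integers congruent modulo $\ell$ to an integer between $0$ and $e$ inclusive. Then
$$f(x)=\begin{cases}x+c&\text{if }x+c\notin I,\\ \text{undefined}&\text{if }x+c\equiv e\pmod\ell,\\ x+c+\operatorname{sgn}e&\text{otherwise.}\end{cases}\tag{4.2}$$

Modulo $\ell$, the partial injection $f$ consists of one path starting at $0$ and some number $k\ge0$ of cycles. Let
$$D=\{0=d_0<d_1<\dots<d_{\pi-1}\},\qquad d_j=f^j(0),$$
be the orbit of $0$ in $\mathbb Z$. Its elements are distinct modulo $\ell$. We call the differences $d_j-d_{j-1}=\operatorname{st}(d_j)$ the *steps of $D$*. Let $Z$ be the set of integers whose residues lie on cycles.

**Lemma 4.1.**

(a) *If $k\ge1$, there are coprime $p,q\ge1$ such that every cycle has length $q$ and $f^q(x)=x+p\ell$ on $Z$. Moreover,*
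$$\ell=\pi+kq,\qquad n+m=\max D+kp\ell,$$
*where the last terms are omitted if $k=0$.*

(b) *Suppose $d_j=h\ell+\epsilon$ with $\epsilon=\pm1$. Then $d_{i+j}=d_i+d_j$ whenever $i+j<\pi$. If $k\ge1$, then also $p/q=h/j$.*

(c) *If $k=p=1$, then $q<\pi$ and $d_q=\ell\pm1$.*

(d) *If $\pi\ge2$ and $\max D<\ell$, then $n-(\ell-1)(d_1-1)=d_1-(\ell-\max D)$.*

*Proof.* (a) Suppose $k\ge1$. Define $\zeta:\mathbb Z\to\mathbb Z$ by $\zeta(0)=0$, with $\zeta(y+1)-\zeta(y)$ equal to $1$ for $y\in Z$ and $0$ otherwise. It restricts to an increasing bijection $Z\to\mathbb Z$.

Both $f$ and translation by $\ell$ are increasing and permute $Z$. So they increase $\zeta$ by positive constants $\alpha$ and $\beta$, respectively. This holds at every point $y$ of their domains, as one sees by passing to the least element of $Z$ that is at least $y$.

The cycles are thus the orbits of translation by $\alpha$ on $\mathbb Z/\beta$. Hence $\alpha=kp$ and $\beta=kq$, with $p,q$ as stated, and
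$$\zeta(d_j+h\ell)=k(jp+hq).\tag{4.3}$$
The two equalities follow by counting residues and by summing (4.1) over the nonzero residues.

(b) We induct on $i$. Suppose $d_{i+j}=d_i+h\ell+\epsilon$ and $i+j+1<\pi$. The integers $d_i$ and $d_i+\epsilon$ are adjacent, so their images under $f$ are adjacent in $\mathbb Z\setminus\ell\mathbb Z$. Thus $f(d_i+\epsilon)=f(d_i)+\epsilon$ unless $f(d_i+\epsilon)\equiv\epsilon\pmod\ell$. The exception would give $d_{i+j+1}\equiv d_j$, which is impossible.

If $k\ge1$, then $\zeta(d_j)=\zeta(h\ell)$, because neither of these adjacent integers lies in $Z$. So $jp=hq$ by (4.3).

(c) By (a), $\max D=n-1\ge\ell-1$. Therefore
$$\pi-1=\zeta(\max D)=\zeta(\max D+1)\ge\zeta(\ell)=q.$$
The integers outside $Z$ with $\zeta=0$ form an interval. By (4.3), they are the numbers $y_h=d_{hq}-h\ell$ with $0\le hq<\pi$. This sequence is strictly monotone, because $y_{h+1}=f^q(y_h)-\ell$. Since $y_0=0$, we get $y_1=\pm1$.

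(d) Use (4.2) with $c=d_1$. Since $c\notin I$ and $0<c<\ell$, we have $e<c<\ell+e$. Now $\max D$ and $\ell+e-c$ are congruent modulo $\ell$ and both lie in $(0,\ell)$. So they are equal. ∎

Let $\chi_{n,\ell}$ be the Coxeter polynomial of $N(n,\ell)$.

**Theorem 4.2.** *With the factor $(1-t^{p\ell})^k$ omitted when $k=0$,*
$$\chi_{n,\ell}(-t)=\frac{1-t}{1-t^\ell}\,(1-t^{p\ell})^k\sum_{d\in D}t^d .$$

*Proof.* The Cartan matrix $C$ has $C_{ij}=1$ for $0\le j-i\le m$ and zeros elsewhere. We have $\chi_{n,\ell}(-t)=\det(C^T-tC)$.

Let $V$ be the module over $\mathbb Q[t^{\pm1}]$ presented by $C^T-tC$. All square presentation matrices of $V$ have the same determinant up to a unit. The module $V$ has generators $u_1,\dots,u_n$ and relations
$$\sum_{h=0}^m(u_{i-h}-tu_{i+h})=0\qquad(1\le i\le n),$$
where $u_j=0$ outside $[1,n]$.

Put $v_j=u_{j-m}-tu_j$ for $1\le j\le n+m$. Then $v_1,\dots,v_n$ is another basis of the free module on the $u_j$. The remaining $v_j$ are expressed in this basis by the telescoping relations
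$$\sum_{h=0}^{\operatorname{st}(j)-1}t^hv_{j+hm}=0\qquad(1\le j\le m).$$
The relations of $V$ become $v_i+\dots+v_{i+m}=0$ for $1\le i\le n$. They say that $v_j$ depends only on $j$ modulo $\ell$, and that the sum over a period is zero.

Hence $V$ has generators $v_j$ for $j\in\mathbb Z/\ell$, with the $\ell$ relations
$$\sum_jv_j=0,\qquad\sum_{h=0}^{\operatorname{st}(j)-1}t^hv_{j-h}=0\quad(j\ne0).$$
Substituting $v_j=z_j-tz_{j-1}$ multiplies the determinant by $1-t^\ell$. It turns the rows into
$$(1-t)\sum_jz_j,\qquad z_j-t^{\operatorname{st}(j)}z_{j-\operatorname{st}(j)}\quad(j\neq0).$$
This matrix is block triangular. Each cycle of $f$ contributes $1-t^{p\ell}$. The path, together with the first row, contributes $\pm(1-t)\sum_{d\in D}t^d$. So the formula holds up to a unit, and both sides have constant term $1$. ∎

For example, $(n,\ell)=(15,5)$ gives $D=\{0,4\}$, $k=3$ and $p=1$. Thus $\chi_{15,5}(t)=(1+t)(1+t^4)(1+t^5)^2$, in agreement with [LMR, §2.7].

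## 5. The Coxeter polynomial determines the class

Put $p=\infty$ if $k=0$, and define
$$X=\{d+h\ell: d\in D,\ 0\le h<p\}.$$
Since the elements of $D$ are distinct modulo $\ell$, Theorem 4.2 gives
$$\frac{\chi_{n,\ell}(-t)}{1-t}=\begin{cases}\sum_{x\in X}t^x&\text{if }k\le1,\\[2pt] (1-t^{p\ell})^{k-1}\sum_{x\in X}t^x&\text{if }k\ge2.\end{cases}$$

The number $k$ is the order of vanishing of $\chi_{n,\ell}(-t)$ at $t=1$. If $k\ge2$, then $p\ell$ is the first exponent with a negative coefficient in the series above, since $p\ell\notin X$. So **the Coxeter polynomial determines $k$ and $X$, and also $p\ell$ when $k\ge2$.**

We use three immediate facts throughout.

- The sets $X$ and $D$ agree below $\ell$.
- The multiples of $\ell$ in $X$ are the $h\ell$ with $0\le h<p$.
- If $k=1$, then $n=1+\max X$, by Lemma 4.1(a).

By §3, the Coxeter polynomial is constant on $\approx$-classes. Suppose that two different classes have the same polynomial, and let $\ell<\ell'$ be their least elements. Primes denote the data of $\ell'$. We have $k=k'$, $X=X'$ and $2\le s'\le s$.

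Minimality, Lemma 4.1(d) and (M1) give the following.

> $(*)$ If $\pi\ge2$ and $\max D<\ell$, then $d_1$ and $\ell-\max D$ differ by at least $2$. The same holds for $\ell'$.

If $p\ge2$, then $\ell\in X$, so $\ell=d'_a$ for some $a\ge1$. The four cases below are therefore exhaustive. In each we obtain a contradiction, often by showing $\ell\approx\ell'$.

### Case 1: $p\ge2$ and $\ell=d'_a$ with $a\ge2$

The elements of $D$ below $\ell$ are $d_i=d'_i$ for $i<a$. Both $d_1$ and $\ell-d_{a-1}$ are steps of $D'$, so they differ by at most $1$. By $(*)$, the element $d_a$ exists, and $d_a>\ell$.

From $d_1=d_1'$ we get $s\le s'+1$. Hence $d_a-\ell\le s+1-s'\le2$.

**Case 1a: $d_a=\ell+1$.** This element of $X$ is not in $D'$, because $\ell\in D'$ and $s'\ge2$. Hence $\ell'=\ell+1$.

If $k\ge1$, Lemma 4.1(b) would give $p=1$. So $k=0$, $\pi=\ell$ and $n+m=d_{\ell-1}$.

By (4.1), the first $a$ steps of $D$ consist of $r$ steps $s+1$, then $a-1-r$ steps $s$, then one step $s+1$, for some $0\le r<a$. Thus $\ell=as+r$. By Lemma 4.1(b), the steps have period $a$, so
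$$d_{\ell-1}=s(\ell+1)+(r-1)(s+1),\qquad n=(s-1)\ell+(s+1)r.$$
If $r\ge1$, this is (M3) with $(c,x,y)=(s,r,a-r)$. If $r=0$, then $s\ge3$ because $n>\ell$, and this is (M3) with $(c,x,y)=(s-1,a,0)$.

**Case 1b: $d_a=\ell+2$.** Now $s'=s-1$, so $s\ge3$. The step into $d_a$ is $s+1$, and the step into $d'_a$ is $s-1$. The first $a-1$ steps are common to $D$ and $D'$, so they all equal $s$. Hence $\ell=as-1$. Applying (4.1) to $d_a$ and $d_1$ gives $2\le b\le s-1$.

Put $z=\ell'-\ell$, so that $b'=\ell-1+b-(s-2)z$. Applying (4.1) to $d'_{a-1}$ and $d'_a$ gives $\ell+1-s\le b'\le\ell-1$. Equivalently,
$$b\le(s-2)z\le b+s-2.$$

- If $z=1$, then $s\ge4$ and $s'\ge3$. The element $\ell+2=\ell'+1$ of $X$ then lies neither in $D'$ nor in $D'+\ell'$. This is impossible.
- If $z=2$, then $b\in\{s-2,s-1\}$. This is (M2) with $c=s$.
- If $z\ge3$, then $2(s-2)\le(z-1)(s-2)\le b\le s-1$. This forces $s=3$, $z=3$ and $b=2$, so $n=2\ell$ and $\ell=3a-1$. Now (M2) joins $\ell$ to $\ell+2$, and (M3′) joins $\ell+2$ to $\ell'$.

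### Case 2: $p\ge2$ and $\ell=d'_1$

Write $n=(\ell-1)(\ell'-1)+e$, $g=\gcd(\ell,\ell')$ and $\epsilon=\operatorname{sgn}e$. Since (M1) fails, $|e|\ge\max(2,g)$.

Use (4.2) for $\ell'$ with $c=\ell$, and write $I'$ for the corresponding set. Choose $j$ with
$$1\le j<\ell'/g,\qquad j\ell\equiv\epsilon g\pmod{\ell'}.$$
Then $j\ell\in I'$. Let $J\le j$ be the least positive integer with $J\ell\in I'$. The orbit $D'$ begins $0,\ell,\dots,(J-1)\ell$. It then either ends or continues with $J\ell+\epsilon$.

Since $J<\ell'/g$ and $s'\ge2$, no element of $D'$ up to $J\ell$ is congruent to $J\ell$ modulo $\ell'$. Thus $J\ell\notin X$, and so $p=J$. In particular $k\ge1$. Also $\ell'\nmid p\ell$, so $p\ell\ne p'\ell'$, which forces $k=1$.

The equality $X=X'$ now reads
$$\sum_{d\in D}t^d\cdot\sum_{h<p}t^{h\ell}=\sum_{d\in D'}t^d\cdot\sum_{h<p'}t^{h\ell'}.\tag{5.1}$$

**Case 2a: $D'$ ends at $(p-1)\ell$.** By (5.1), $D=\{0,\ell',\dots,(p'-1)\ell'\}$. Then $n=1+\max X$ gives
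$$p\ell+p'\ell'=\ell\ell'+e.\tag{5.2}$$

We claim that $|e|<\ell$. If $p'\ge2$, this holds because $\ell'=d_1\in\{s,s+1\}$. If $p'=1$, then $(p-1)\ell=n-1\ge\ell'-1$. In that case the numbers $\ell,\dots,(p-1)\ell$ include both $\ell$ and an element of $[\ell'-\ell,\ell'-1]$. They all avoid $I'$, so again $|e|<\ell$.

It follows that $g<\ell$. Choose $i$ with $1\le i<\ell/g$ and $i\ell'\equiv\epsilon g\pmod\ell$. Then $p'\le i$. This is trivial if $p'=1$, and otherwise follows from (4.2) for $\ell$ with $c=\ell'$.

The number $j\ell+i\ell'$ is congruent to $\epsilon g$ modulo $\ell\ell'/g$. It lies between $\ell+\ell'$ and $2\ell\ell'/g-\ell-\ell'$, so it equals $\ell\ell'/g+\epsilon g$. Subtracting (5.2) gives
$$(j-p)\ell+(i-p')\ell'+\ell\ell'(1-1/g)=\epsilon g-e.$$
Each term on the left is zero or at least $\ell$, whereas $|\epsilon g-e|<\ell$. So all the terms vanish. This gives $g=1$ and $|e|=1$, a contradiction.

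**Case 2b: $d'_p=p\ell+\epsilon$.** By (5.1),
$$\sum_{d\in D}t^d=\big(1+t^{p\ell+\epsilon}+\text{higher terms}\big)\sum_{h<p'}t^{h\ell'}.$$
So $D$ begins $0,\ell',\dots,(i-1)\ell',\,p\ell+\epsilon$ for some $i\ge1$.

If $i\ge2$, then (4.2) for $\ell$ with $c=\ell'$ shows that the last of these steps is $\ell'$ or $\ell'+\epsilon$. Then $\ell'$ divides $d'_p$ or $p\ell$, and both are impossible. Hence $d_1=p\ell+\epsilon$.

By Lemma 4.1(b), all steps of $D$ equal $d_1$, and $q=1$. So $\pi=\ell-1\ge2$, and
$$n=1+\max X=(\ell-1)(p\ell-1)+\epsilon(\ell-2).$$
Put $z=\epsilon(p\ell-\ell')\ne0$. Then $|e|=(\ell-1)z+\ell-2$, so $z\ge1$ and $|e|\ge\ell$. Since $\ell\notin I'$, we must have $\epsilon=-1$.

Now $(p-1)\ell=\ell'-z-\ell$ is not in $I'$, so $|e|<z+\ell$. This says $(\ell-2)z<2$. Hence $\ell=3$, $z=1$, $\ell'=3p+1$ and $n=6p-3$. Then (M1) joins $3$ to $3p$, and (M3′) joins $3p$ to $\ell'$.

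### Case 3: $p=1$ and $p'\ge2$

Since $p\ell\neq p'\ell'$, we have $k=1$. Also $X=D$, so consecutive elements of $X$ differ by $s$ or $s+1$.

The steps of $D'$ are at most $s'+1<2s$, so $D'$ is an initial segment of $X$. Since $\ell'\in X\setminus D'$, we get $\max D'<\ell'$, and $\ell'$ is the next element of $X$.

If $\pi'\ge2$, then $d'_1$ and $\ell'-\max D'$ are both steps of $D$. This contradicts $(*)$.

So $\pi'=1$ and $D=\{0,\ell',\dots,(p'-1)\ell'\}$. This gives $\ell<\ell'\le s+1$. On the other hand, $f^q(x)=x+\ell$ on $Z$, so $qs\le\ell$. Hence $q=1$, $\ell'=\ell+1$ and $\pi=\ell-1$. Therefore
$$n=1+(\ell-2)(\ell+1)=(\ell-1)(\ell'-1)-1,$$
which is (M1).

### Case 4: $p=p'=1$

Again $k=1$, and now $D=X=D'$. Thus $\ell-q=\pi=\ell'-q'$. Put $z=\ell'-\ell=q'-q$. By Lemma 4.1(c) and (b),
$$d_q=\ell\pm1,\qquad d_{q'}=\ell'\pm1,\qquad d_z=d_{q'}-d_q\le z+2.$$

If $d_1=2$, then (4.1) gives $s=2$ and $b=1$. This means $n=\ell<\ell'$, which is excluded. Hence $d_1\ge3$ and $d_z\ge2z+1$. It follows that
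$$z=1,\qquad d_1=3,\qquad d_q=\ell-1,\qquad d_{q+1}=\ell'+1.$$
By (4.1) for $\ell'$, the step into $\ell'+1$ is $s'+1$. So $s'=2$, and every step of $D$ is $2$ or $3$.

If every step is $3$, then $\ell=3q+1$ and $n=1+3(\pi-1)=2\ell-1$. This is (M3′).

Otherwise, since the steps have period $q$, the orbit $D$ begins $0,3,\dots,3x,3x+2$, with $x\ge1$ and $3x+2\le d_q<\ell$. So $s=s'=2$. By (4.1), both $b=n-\ell+1$ and $b'=n-\ell$ lie in $\{3x,3x+1\}$. Thus $n-\ell=3x$ and $n\le2(\ell-1)$, which is again (M3′).

All four cases are contradictory. This proves (2)⇒(3) and completes the proof of the Main Theorem. ∎

## 6. A topological form of the classification

Let $L(n,\ell)$ be the closure of the braid $\delta_{s+1}^{b+1}\delta_s^{m-b}\in B_{s+1}$, with $m,s,b$ as in §4.

**Corollary 6.1.** *The algebras $N(n,\ell)$ and $N(n',\ell')$ are derived equivalent if and only if the oriented links $L(n,\ell)$ and $L(n',\ell')$ are isotopic. This holds if and only if the links have the same one-variable Alexander polynomial.*

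*Proof.* Every braid operation in §3 preserves the closure. So, by the Main Theorem, derived equivalent algebras have isotopic links. It remains to show that the Alexander polynomial of $L(n,\ell)$ is $\chi_{n,\ell}(-t)$.

By (H2) and Lemma 2.1, the group $K_0(\mathcal C(w))$ has a basis consisting of the classes of $E_{xy}\otimes Q_i$, where $x<y$ are consecutive positions in row $i$. By (H1), the Euler form has diagonal entries $1$. Its only other nonzero values are
$$\langle E_{yz}\otimes Q_i,E_{xy}\otimes Q_i\rangle=-1,\qquad \langle E_{xy}\otimes Q_i,E_{uv}\otimes Q_{i+1}\rangle=\begin{cases}1&\text{if }x<u<y<v,\\-1&\text{if }u<x<v<y.\end{cases}$$
Up to an overall sign and the signs of the basis vectors, this is the standard Seifert matrix of a closed positive braid [Co]. Hence the Alexander polynomial is $\det(C^T-tC)=\chi_{n,\ell}(-t)$. ∎

By the duality for T-links of Birman and Kofman [BK], $L(n,\ell)$ is also the closure of the 1-bridge braid $(\sigma_1\cdots\sigma_b)(\sigma_1\cdots\sigma_{\ell-1})^s$. So (M1)–(M3) also classify these links in $S^3$. A related comparison of Euler forms with Seifert matrices appears in recent work of Casals [Ca].
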